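\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\e}{e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Primes whose reverse has few prime factors]{Prime numbers whose reverse has at most five prime factors, and three in large bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a base $b\ge2$, and let $R_\lambda(n)$ be the integer obtained by reading the $\lambda$ digits of $n$ backwards. Dartyge, Rivat and Swaenepoel proved that $R_\lambda(p)$ has at most $\Omega_b$ prime factors for $\gg b^\lambda\lambda^{-2}$ primes $p$ with $\lambda$ digits, where $\Omega_2=228$, $\Omega_{10}=1378$ and $\Omega_b=O(b^2)$. We show that one may take $\Omega_b=5$ in every base, and $\Omega_b=3$ in every base $b\ge10^{44}$. The main step is a Bombieri--Vinogradov theorem for reversed primes whose exponent of distribution is at least $1/12$ in every base and tends to $1/3$ as $b\to\infty$.
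\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

The base $b\ge2$ is fixed, $\lambda$ is a large integer, and
\[
x=b^\lambda,\qquad B=b(b^2-1).
\]
A \emph{segment} is a subinterval of $[b^{\lambda-1},b^\lambda)$, and $n\sim N$ means $N\le n<2N$. The number $\varepsilon>0$ is arbitrarily small. The constant $c>0$ may change from line to line. It may depend on $b$ and on fixed parameters such as $\delta,\rho,\xi$, but not on $\varepsilon$ or $\lambda$. Implied constants may depend on the same parameters and on $\varepsilon$. The symbol $o(1)$ refers to $\lambda\to\infty$.

We reserve $p$ for primes. The functions of von Mangoldt, M\"obius and Euler are $\Lambda$, $\mu$ and $\varphi$. An integer $n$ has $\Omega(n)$ prime factors, counted with multiplicity, and the least of them is $P^-(n)$. We put $\e(t)=\exp(2\pi it)$, we write $\|t\|$ for the distance from $t$ to $\Z$, and $\log_2$ is the logarithm in base $2$. A star on a sum restricts it to reduced residues.

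\section{Introduction}

It is not known whether $p+2$ is prime for infinitely many primes $p$, and progress is measured by the number of prime factors that one must allow. The method of R\'enyi \cite{Re} gives a bounded number, and Chen \cite{Ch} brought this number down to two.

Much is now known about the digits of primes. We mention the work of Mauduit and Rivat \cite{MR} on the sum of digits, of Bourgain \cite{Bo} and Swaenepoel \cite{Sw} on prescribed digits, and of Maynard \cite{Ma} on missing digits. In this setting, a counterpart of the twin prime problem asks for primes that remain prime when read backwards.

\begin{definition}
Let $n=\sum_{j\ge0}\varepsilon_j(n)b^j$ be the expansion of $n\ge0$ in base $b$. For $l\ge0$ we put
\[
R_l(n)=\sum_{0\le j<l}\varepsilon_j(n)\,b^{l-1-j},
\]
and we extend $R_l$ to $\Z$ with period $b^l$. If $n$ has $\lambda$ digits, then $R_\lambda(n)$ is the \emph{reverse} of $n$.
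\end{definition}

Col \cite{Co} found almost primes among the palindromes, and Tuxanidy and Panario \cite{TP} showed that six prime factors suffice for palindromes in every base. Dartyge, Martin, Rivat, Shparlinski and Swaenepoel \cite{DMRSS} proved in base $2$ that, infinitely often, an integer and its reverse both have at most eight prime factors. Reversed primes in progressions to small moduli are studied in \cite{BS1,BS2,CJ,DRS}, and Harm and Johnston \cite{HJ} give additive applications.

The analogue of R\'enyi's theorem is due to Dartyge, Rivat and Swaenepoel \cite[Theorem 1.1]{DRS}. They proved that
\begin{equation}\label{eq:main}
\bigl|\{b^{\lambda-1}\le p<b^\lambda:\ \Omega(R_\lambda(p))\le\Omega_b\}\bigr|\gg\frac{b^\lambda}{\lambda^2}\qquad(\lambda\ge\lambda_0(b)),
\end{equation}
with $\Omega_2=228$, $\Omega_{10}=1378$, and $\Omega_b\le 538.11\,b^2+O(b)$ as $b\to\infty$. We replace these values by small absolute constants.

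\begin{theorem}\label{thm:main}
The bound \eqref{eq:main} holds with $\Omega_b=5$ for every $b\ge2$, and with $\Omega_b=3$ for every $b\ge10^{44}$.
\end{theorem}

The proof needs reversed primes to be well distributed to large moduli. Define $\eta=\eta(b)$ and $\xi_0(b)$ by
\begin{equation}\label{eq:eta}
b^{\eta}=1+\log_2(b+1),\qquad
\xi_0(b)=\begin{cases}1/3-\eta&\text{if }\eta\le1/12,\\ 1/12&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:BV}
Let $b\ge2$ and $0<\xi<\xi_0(b)$. Then, with $J$ running over the segments,
\[
\sum_{\substack{d\le x^{\xi}\\ \gcd(d,B)=1}}\max_{J}\max_{a\in\Z}\Bigl|\sum_{p\in J}\Bigl(\mathbf 1_{R_\lambda(p)\equiv a\bmod d}-\frac1d\Bigr)\Bigr|\ll b^{\lambda-c\sqrt\lambda}.
\]
\end{theorem}

In \cite[Theorem 1.3]{DRS} this estimate has the exponent $0.0044\ldots$ for $b=2$ and $0.00072\ldots$ for $b=10$, and the exponent guaranteed there for large $b$ is of order $b^{-2}$. Here the exponent tends to $1/3$.

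For products with one small factor the moduli can be taken larger.

\begin{theorem}\label{thm:bil}
Let $b\ge2$, $\delta>0$ and $x^\delta\le N\le x^{2/5}$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $D_0^4N^2\le x^{1-\delta}$;
\item[(b)] $\eta\le1/12$, $N\ge x^{2\eta}$ and $D_0^2N\le x^{1-2\eta}$.
\end{enumerate}
Then, for all complex numbers $a_m,z_n$ of modulus at most $1$,
\[
\sum_{\substack{d\le D_0\\ \gcd(d,B)=1}}\max_{J}\max_{a\in\Z}\Bigl|\sum_{\substack{mn\in J\\ n\sim N}}a_mz_n\Bigl(\mathbf 1_{R_\lambda(mn)\equiv a\bmod d}-\frac1d\Bigr)\Bigr|\ll b^{\lambda-c\sqrt\lambda}.
\]
\end{theorem}

We do not reach the analogue of Chen's theorem, $\Omega_b=2$, in any base. Chen's argument would need an exponent close to $1/2$ in Theorem \ref{thm:BV}, and Theorem \ref{thm:bil} approaches $1/2$ only when $b$ is large and $N$ is a small power of $x$. The threshold $10^{44}$ has not been optimized.

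\section{Description of the proof}

Since $R_\lambda$ is an involution of $[0,x)\cap\Z$, Chen's switching principle is available. In Section \ref{sec:sieve} we sieve the reversed primes with Kuhn's weights, using Theorem \ref{thm:BV}. We then remove those with too many prime factors by sieving their reverses, using Theorem \ref{thm:bil}. This scheme, with a second level that depends on the least prime factor, is that of Matom\"aki and Zuniga-Alterman \cite{MZ}.

Both distribution theorems reduce to sums twisted by $\e(\alpha R_\lambda(n))$, where $\alpha$ runs over
\[
\A_D=\{h/d:\ d\sim D,\ \gcd(d,B)=1,\ 1\le h<d,\ \gcd(h,d)=1\}.
\]
When $D$ is below a small power of $x$ we quote \cite{DRS}. For larger $D$ we must save slightly more than a factor $D$ on average over $\alpha$. The large sieve saves exactly $D$. It therefore allows us to discard any proportion $x^{-c}$ of the fractions, and in Section \ref{sec:fourier} we retain only those that behave like random real numbers on short blocks of digits.

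In \cite{DRS} the Cauchy--Schwarz inequality is applied to the Type II sum of each $\alpha$ separately. We instead keep the sum over $\alpha$ inside, and arrange that it is applied to a nonnegative trigonometric polynomial. Summing such a polynomial over $\A_D$ amounts to counting divisors, and this saves the whole factor $D$ up to $x^\varepsilon$. A similar use of divisors, to bound collision probabilities on average over the modulus, occurs in the work of Eberhard and Varj\'u \cite{EV}. Any further power saving is then enough.

We produce the nonnegative polynomial in two ways. In Section \ref{sec:II}, for any base, we fix the carries at the middle of a product, which makes its low and high digits independent. The further saving comes from a short block of middle digits, through van der Corput's inequality and the carry argument of Mauduit and Rivat \cite{MR}. In Section \ref{sec:IIlarge}, for large bases, we majorize the modulus of the Dirichlet kernel by an average of Fej\'er kernels, with no loss at the origin. This is in the spirit of the classical majorant principles \cite[Chapter 7]{Mo}.

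Heath-Brown's identity requires Type II sums with $N$ up to $x^{1/3}$, and Type I sums slightly beyond $x^{1/2}$. These are essentially the ranges of \cite{DFI}. Taking $N=x^{1/3}$ in (a) and (b) gives the exponents $1/12$ and $1/3-\eta$.

\section{Sieve approach}\label{sec:sieve}

For a finite sequence $\mathcal C$ of integers, let $\mathcal C_d$ be the subsequence of multiples of $d$, and let $S(\mathcal C,z)$ count the terms with no prime factor below $z$. Let $\Phi^\pm$ be the continuous functions such that $\Phi^+(s)=1$ for $s\le3$, $\Phi^-(s)=0$ for $s\le2$, and $(\Phi^\pm)'(s)=\Phi^\mp(s-1)/(s-1)$ beyond these ranges. Then
\begin{equation}\label{eq:Phi}
\Phi^-(s)\ge\log(s-1)\quad(s\ge2),\qquad \Phi^+(s)\le1+\tfrac14(s-3)^2\quad(3\le s\le5).
\end{equation}

\begin{lemma}\label{lem:linear}
Let the terms of $\mathcal C$ be coprime to $B$. Let $X>0$, let $\sigma>0$ be fixed, and let $\sigma\le\xi\le1$. Put $E=\sum_d\bigl||\mathcal C_d|-X/d\bigr|$, where $d\le x^\xi$ is coprime to $B$ and has all its prime factors below $x^\sigma$. Then, uniformly,
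\[
S(\mathcal C,x^\sigma)\le\Bigl(\frac{2\Phi^+(\xi/\sigma)}{\xi}+o(1)\Bigr)\frac{BX}{\varphi(B)\log x}+E.
\]
The opposite inequality holds with $\Phi^-$ and $-E$ in place of $\Phi^+$ and $E$.
\end{lemma}

\begin{proof}
This is the linear sieve \cite[Chapter 12]{FI} combined with Mertens' formula. The usual functions are $F(s)=2e^\gamma\Phi^+(s)/s$ and $f(s)=2e^\gamma\Phi^-(s)/s$.
\end{proof}

Let $\omega$ be Buchstab's function: $t\omega(t)=1$ on $[1,2]$, and $(t\omega(t))'=\omega(t-1)$ for $t>2$. Put $C_1(t)=t\omega(t)$, $C_r(t)=0$ for $t<r$, and
\begin{equation}\label{eq:Cr}
C_{r+1}(u)=\int_r^{u-1}C_r(t)\,\frac{dt}t\qquad(u\ge r+1).
\end{equation}

\begin{lemma}\label{lem:rough}
Let $\gcd(a,b)=1$, and let $t$ lie in a compact subset of $(1,\infty)$. As $y\to\infty$, the number of $m\le y$ with $m\equiv a\bmod b$, $P^-(m)\ge y^{1/t}$ and $\Omega(m)\ge r$ is $(C_r(t)+o(1))\,y/(\varphi(b)\log y)$.
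\end{lemma}

\begin{proof}
See \cite[Section 2.2]{MZ} for the count without the congruence. The same induction on the number of prime factors applies here, starting from the prime number theorem to the fixed modulus $b$.
\end{proof}

The next statement uses Theorems \ref{thm:BV} and \ref{thm:bil}, whose proofs do not depend on this section. Put
\[
X=\frac{b^{\lambda-1}}{\log x},\qquad X'=\frac{BX}{\varphi(B)\log x}\asymp\frac{b^\lambda}{\lambda^2}.
\]

\begin{proposition}\label{prop:sieve}
Let $r\ge3$ be an integer, $v\ge u\ge r+1$ and $1/u+1/v<\xi\le\xi_0(b)$. Let $\xi_1(\sigma)=(1-2\sigma)/4$. If $\eta\le1/20$ and $v\le10$, one may instead take $\xi_1(\sigma)=9/20-\sigma/2$. Then at least $(W-I_1-I_2+o(1))X'$ primes with $\lambda$ digits satisfy $\Omega(R_\lambda(p))\le r$, where
\begin{gather*}
W=\frac{2\Phi^-(\xi v)}{\xi}-\int_{1/v}^{1/u}\frac{\Phi^+(v(\xi-\sigma))}{\sigma(\xi-\sigma)}\,d\sigma,\\
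I_1=\int_r^{u-1}\frac{2C_r(t)}{t\,\xi_1(1/(t+1))}\,dt,\qquad
I_2=\int_{1/v}^{1/u}\frac{C_r(u(1-\sigma))}{\sigma(1-\sigma)\xi_1(\sigma)}\,d\sigma.
\end{gather*}
\end{proposition}

\begin{proof}
By continuity we may assume that $\xi<\xi_0(b)$. Let $\mathcal R$ be the set of the reverses of the primes in $[b^{\lambda-1},2b^{\lambda-1})$, so that $|\mathcal R|=(1+o(1))X$. It lies in the set $\mathcal N$ of the integers with $\lambda$ digits whose last digit is $1$ and whose leading digit is coprime to $b$. For $0\le k<x$ we have $R_\lambda(k)\equiv b^{\lambda-1}k\bmod(b^2-1)$. Hence the elements of $\mathcal R$ are coprime to $B$, and so is $R_\lambda(k)$ for every $k\in\mathcal N$ coprime to $B$.

Put $z=x^{1/v}$ and $y=x^{1/u}$. Give each $k\in\mathcal R$ with $P^-(k)\ge z$ the weight $1-j(k)/2$, where $j(k)$ is the number of primes in $[z,y)$ that divide $k$. Apply Lemma \ref{lem:linear} to $\mathcal R$ with level $x^\xi$, and to $\mathcal R_p$ with level $x^\xi/p$ and size $|\mathcal R|/p$. Each modulus occurs at most once in the remainders, so Theorem \ref{thm:BV} bounds their sum. The total weight is therefore
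\begin{equation}\label{eq:weight}
S(\mathcal R,z)-\frac12\sum_{z\le p<y}S(\mathcal R_p,z)\ge(W+o(1))X'.
\end{equation}
We may ignore the $O(x/z)$ integers divisible by the square of a prime $p\ge z$. It remains to subtract the weights of the $k$ with $\Omega(k)\ge r+1$ and $j(k)\le1$.

Fix $1/v\le\sigma_1<\sigma_2\le1/4$ and $0<\tau\le1/4$. Let $\mathcal C$ be the sequence of the numbers $R_\lambda(pm)$, where
\[
pm\in\mathcal N,\qquad x^{\sigma_1}\le p<x^{\sigma_2},\qquad P^-(m)\ge x^\tau,\qquad\Omega(m)\ge r.
\]
For given $p$, the first condition places $m$ in one reduced class modulo $b$ and in a union of $\varphi(b)$ intervals of length $b^{\lambda-1}/p$. By Lemma \ref{lem:rough},
\[
|\mathcal C|=(I+o(1))X,\qquad I=\int_{\sigma_1}^{\sigma_2}\frac{C_r((1-\sigma)/\tau)}{\sigma(1-\sigma)}\,d\sigma.
\]
Split $p$ into dyadic ranges, and fix the classes of $p$ and $m$ modulo $b$ and the leading digit of $pm$. Theorem \ref{thm:bil} then shows that $\mathcal C$ has level $x^{\xi'}$ for every fixed $\xi'<\xi_1(\sigma_2)$. If $pm\in\mathcal R$, then $R_\lambda(pm)$ is a prime exceeding $x^{\xi'}$. By Lemma \ref{lem:linear} this happens for at most $(2I/\xi_1(\sigma_2)+o(1))X'$ pairs $(p,m)$.

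Now write $k=pm$ with $p=P^-(k)=x^\sigma$. If $j(k)=0$, then $1/u\le\sigma<1/(r+1)$. Cut this range into short intervals $[\sigma_1,\sigma_2)$, take $\tau=\sigma_1$, and let the mesh tend to $0$ after $\lambda\to\infty$. The substitution $t=1/\sigma-1$ shows that these $k$ number at most $(I_1+o(1))X'$. If $j(k)=1$, then $1/v\le\sigma<1/u$ and we take $\tau=1/u$. These $k$ number at most $(2I_2+o(1))X'$ and have weight $1/2$. Subtracting from \eqref{eq:weight} gives the result.
\end{proof}

\section{Combinatorial identity}

For an arithmetic function $g$ and a finite set $\A\subset\R$, put
\begin{align*}
\M(g,\alpha)&=\max_{J}\Bigl|\sum_{k\in J}g(k)\e(\alpha R_\lambda(k))\Bigr|,\\
S_I(\A,N)&=\sup_{\beta\in\R}\sum_{\alpha\in\A}\sum_{n\le N}\Bigl|\sum_{\substack{0\le k<x\\ n\mid k}}\e(\alpha R_\lambda(k)-\beta k)\Bigr|,\\
S_{II}(\A,N)&=\sup_{|a_m|\le1}\sum_{\alpha\in\A}\sum_{n\sim N}\Bigl|\sum_{0\le m<x/n}a_m\e(\alpha R_\lambda(mn))\Bigr|.
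\end{align*}
Here $J$ runs over the segments. It is essential that $a_m$ depends neither on $\alpha$ nor on $n$. We remove interval conditions by the inequality
\begin{equation}\label{eq:complete}
\Bigl|\sum_{k\in I}c_k\Bigr|\le\int_0^1\Bigl|\sum_{0\le k<x}c_k\e(-\beta k)\Bigr|\min(x,\|\beta\|^{-1})\,d\beta,
\end{equation}
valid for every interval $I\subset[0,x)$. The kernel does not depend on $I$, and its integral is $O(\lambda)$.

\begin{lemma}\label{lem:HB}
\emph{(i)} If $g(k)=\sum_{mn=k,\,n\sim N}a_mz_n$ with $|a_m|,|z_n|\le1$, then
\[
\sum_{\alpha\in\A}\M(g,\alpha)\ll\lambda\,S_{II}(\A,N).
\]
\emph{(ii)} For fixed $0<\sigma\le1/6$,
\[
\sum_{\alpha\in\A}\M(\Lambda,\alpha)\ll x^\varepsilon S_I(\A,32x^{(1+\sigma)/2})+x^\varepsilon\max_{x^\sigma\le N\le32x^{1/3}}S_{II}(\A,N).
\]
\end{lemma}

\begin{proof}
For (i), apply \eqref{eq:complete} to the sum over $m$. For (ii), we use the identity of Heath-Brown \cite{HB}: for $k<x$,
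\[
\Lambda(k)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=k\\ m_1,\dots,m_j\le x^{1/3}}}\mu(m_1)\cdots\mu(m_j)\log n_1.
\]
Split the variables, of which there are at most six, into dyadic ranges $[N_i,2N_i)$ with $N_i\ge1$ and $x\ll\prod N_i<x$. Grouping variables produces coefficients of size $O(x^\varepsilon)$. If a subproduct of the $N_i$ lies in $[x^\sigma,x^{1/3}]$, we apply (i).

Otherwise each $N_i$ is below $x^\sigma$ or above $x^{1/3}$. Since $2\sigma\le1/3$, those of the first kind have product below $x^\sigma$. There are one or two of the second kind, and their variables have coefficient $1$ or $\log$. Omitting the largest $N_i$ leaves a product $N'$ with $N'^2\le x^\sigma\prod N_i<x^{1+\sigma}$. Partial summation and \eqref{eq:complete} now give the term $S_I$.
\end{proof}

\section{Miscellaneous lemmas}

\begin{lemma}\label{lem:gallagher}
Let $P$ be a trigonometric polynomial of degree at most $L$, and let the points $\vartheta_i$ be $\Delta$-spaced modulo $1$, where $0<\Delta\le1$. Then
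\[
\sum_i|P(\vartheta_i)|\ll(\Delta^{-1}+L)\int_0^1|P(\vartheta)|\,d\vartheta.
\]
\end{lemma}

\begin{proof}
Combine the inequalities of Sobolev--Gallagher and Bernstein--Zygmund; see \cite[Lemmas 5.7 and 5.8]{DRS}.
\end{proof}

Applied to $|P|^2$, this is the large sieve inequality.

\begin{lemma}\label{lem:divisor}
\emph{(i)} If $P(\alpha)=\sum_{|k|<x}c_k\e(\alpha k)$ is nonnegative on $\R$, then
\[
\frac1D\sum_{\alpha\in\A_D}P(\alpha)\ll D|c_0|+x^\varepsilon\sum_{k\ne0}|c_k|.
\]
\emph{(ii)} Let $f_1,f_2$ be injective maps from a set of $O(Y)$ elements to $[0,x)\cap\Z$, where $Y\ge D^2$. Then
\[
\frac1{D^2}\sum_{\alpha_1,\alpha_2\in\A_D}\Bigl|\sum_w\e(\alpha_1f_1(w)-\alpha_2f_2(w))\Bigr|^2\ll x^\varepsilon Y^2.
\]
\end{lemma}

\begin{proof}
By positivity we may sum over all $h/d$ with $d\sim D$ and $h\bmod d$. In (i) this gives at most $2\sum_{d\sim D}\sum_{d\mid k}|c_k|$, and each $k\ne0$ has $O(x^\varepsilon)$ divisors. In (ii) it gives at most four times the number of $(w,w',d_1,d_2)$ with $d_i\sim D$ and $d_i\mid f_i(w)-f_i(w')$ for $i=1,2$. There are $O(D^2Y)$ of these with $w=w'$, and $O(x^\varepsilon Y^2)$ others.
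\end{proof}

\begin{lemma}\label{lem:koksma}
Let $\phi$ be $1$-periodic, bounded by $1$, and of total variation $V$ over a period. If $|\gamma-a/q|\le q^{-2}$ with $\gcd(a,q)=1$, then for all $s\in\R$ and $n\ge0$,
\[
\sum_{0\le j<n}\phi(s+j\gamma)=n\int_0^1\phi+O(nV/q+q).
\]
\end{lemma}

\begin{proof}
Any $q$ consecutive points can be matched, each within distance $1/q$, with the points of a coset of $q^{-1}\Z/\Z$. They therefore contribute $q\int_0^1\phi+O(V)$. Fewer than $q$ terms are left over.
\end{proof}

For an integer $r\ge1$ put $K_r(y)=\bigl|r^{-1}\sum_{0\le j<r}\e(jy)\bigr|$. The Fej\'er kernel $K_r^2$ has degree $r-1$ and mean $1/r$. Its Fourier coefficients are nonnegative and have sum $1$.

\begin{lemma}\label{lem:majorant}
For $b\ge3$ there is a symmetric probability measure $\nu$ on the integers $|u|\le b-2$ such that $\nu(0)\le b^{\eta-1}$ and
\[
\psi(y):=\sum_u\nu(u)\e(uy)\ge K_b(y)^{1-1/b}\qquad(y\in\R).
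\]
\end{lemma}

\begin{proof}
Let $r\ge2$ be the power of $2$ with $2r\le b+1<4r$, and let $a=b+1-r$. For $1\le j\le b$ we have
\[
1=\min\Bigl(1,\frac jr,\frac{b+1-j}r\Bigr)+\Bigl(1-\frac jr\Bigr)_++\Bigl(1-\frac{b+1-j}r\Bigr)_+.
\]
The first term is $r^{-1}\mathbf 1_{[1,a]}*\mathbf 1_{[0,r-1]}(j)$, whose Fourier transform has modulus $aK_aK_r$. For $j\ge1$ the second term telescopes as
\[
\Bigl(1-\frac jr\Bigr)_+=\frac12\sum_{t}\Bigl(1-\frac{|j-t|}t\Bigr)_+,\qquad t\in\{1,2,4,\dots,r/2\},
\]
and the transform of the triangle of index $t$ has modulus $tK_t^2$. The third term is the mirror image of the second. Hence
\[
bK_b\le\frac a2(K_a^2+K_r^2)+\sum_ttK_t^2=:b\psi_1.
\]
The Fourier coefficients of $\psi_1$ are nonnegative, its degree is $b-r$, and $b\psi_1(0)=a+r-1=b$. With $w=(b+1)/(2r)\in[1,2)$ we have $w\le1+\log_2w$, so
\[
b\int_0^1\psi_1=w+\log_2r\le\log_2(b+1).
\]
Take $\psi=(1-1/b)\psi_1+1/b$. Its mean is at most $b^{\eta-1}$ by \eqref{eq:eta}, and $K_b^{1-1/b}\le(1-1/b)K_b+1/b\le\psi$.
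\end{proof}

\section{Fourier transform}\label{sec:fourier}

\subsection{Product formula}
Following \cite{DMRSS,DRS}, put
\[
\F_l(\alpha,\vartheta)=b^{-l}\sum_{0\le n<b^l}\e(\alpha R_l(n)-\vartheta n).
\]
Separating the digits gives
\begin{gather}
R_{k+l}(n)=b^lR_k(n)+R_l(\floor{n/b^k}),\label{eq:Rsplit}\\
|\F_l(\alpha,\vartheta)|=\prod_{0\le j<l}K_b(\alpha b^{l-1-j}-\vartheta b^j),\label{eq:product}\\
|\F_{k+l}(\alpha,\vartheta)|=|\F_k(\alpha b^l,\vartheta)|\,|\F_l(\alpha,\vartheta b^k)|.\label{eq:Fsplit}
\end{gather}

\subsection{Mean values}
On average over both variables, the factors in \eqref{eq:product} are independent up to a certain degree.

\begin{lemma}\label{lem:indep}
If $g$ is a trigonometric polynomial of degree at most $2b-2$, then
\[
\int_0^1\!\!\int_0^1\prod_{0\le j<l}g(\alpha b^{l-1-j}-\vartheta b^j)\,d\alpha\,d\vartheta=\Bigl(\int_0^1g\Bigr)^l.
\]
\end{lemma}

\begin{proof}
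Expand the product. It suffices to show that a nonzero $P\in\Z[t]$ vanishing at $b$ and $1/b$ has a coefficient of modulus greater than $2b-2$. By Gauss's lemma, $P=(bt^2-(b^2+1)t+b)\sum q_jt^j$ with $q_j\in\Z$. Let $q=\max|q_j|$, and let $j$ be the first index at which this maximum is attained. The coefficient of $t^{j+1}$ in $P$ has modulus at least
\[
(b^2+1)q-b(q-1)-bq\ge b^2-b+1>2b-2.\qedhere
\]
\end{proof}

Put $\Delta_l(y;r,h)=R_l(y+r+h)-R_l(y+r)-R_l(y+h)+R_l(y)$, and define
\begin{gather*}
U_{1,l}(\alpha)=b^l\int_0^1|\F_l(\alpha,\vartheta)|^4\,d\vartheta,\qquad
U_{2,l}(\alpha)=b^l\int_0^1|\F_l(\alpha,\vartheta)|\,d\vartheta,\\
U_{3,l}(\alpha)=b^{-3l/2}\sum_{0\le r<b^{l/2}}\ \sum_{h\bmod b^l}\Bigl|b^{-l}\sum_{y\bmod b^l}\e(\alpha\Delta_l(y;r,h))\Bigr|^2.
\end{gather*}
We use $U_{3,l}$ only when $8\mid l$. It is a variant of the third Gowers norm; see \cite{Ko} for the decay of such norms for other digital functions. Let
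\[
A_1=3/4,\qquad A_2=1.011\,b^{2/5},\qquad A_3=(1-b^{-12})^{1/8}.
\]

\begin{lemma}\label{lem:means}
For $i=1,2,3$, the function $U_{i,l}$ is bounded above by a trigonometric polynomial of degree less than $4b^l$ and of mean at most $A_i^l$.
\end{lemma}

\begin{proof}
For $i=1$, apply Lemma \ref{lem:indep} to $K_b^4$, whose mean is $(2b^2+1)/(3b^3)\le3/(4b)$.

Let $i=2$. By \cite[Lemmas 6.15--6.17]{DRS}, which rest on \cite{MR}, we have $U_{2,l}(\alpha)\le(\frac2\pi\log(4.87b))^l$ for all $\alpha$. This is at most $b^{2l/5}$ when $b\ge10$. For $b\le9$, put $s=\sqrt{(b+1)/3}$ and $t=bK_b(y)$. Since $0\le t\le b$,
\[
t\le\frac1{2s}\Bigl(t^2+s^2-\frac{(t^2-s^2)^2}{(b+s)^2}\Bigr)=:g(y).
\]
The trigonometric polynomial $g$ has degree $2b-2$. The means of $t^2$ and $t^4$ are $b$ and $(2b^3+b)/3$. Thus $(t^2-s^2)^2$ has mean $(b-s^2)(b^2-s^2)$, and $g$ has mean $b(1+s)/(b+s)$. The claim follows from Lemma \ref{lem:indep} and these values:
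\[
\begin{array}{c|cccccccc}
b&2&3&4&5&6&7&8&9\\\hline
\int g\le&1.334&1.556&1.733&1.882&2.015&2.135&2.246&2.350\\
A_2\ge&1.334&1.568&1.760&1.924&2.070&2.201&2.322&2.434
\end{array}
\]

Finally, $U_{3,l}$ is itself a trigonometric polynomial of degree less than $4b^l$. Its mean is the probability that $\Delta_l(y;r,h)=\Delta_l(y';r,h)$, for $r,h,y,y'$ uniform and independent. Cut the lowest $l/2$ digits into blocks of four, numbered $0\le j<l/8$. Call a block \emph{free} if, on this block, $r$ and $h$ both have the value $b^2$ and $y$ has the value $0$ or $(b-1)b^2$. The blocks are free independently, each with probability $2b^{-12}$.

In each of $y+r$, $y+h$ and $y+r+h$, the carry entering a free block is at most $2$. It stays within the two lower digits, and no carry leaves the block. Switching the value of $y$ on a free block $j$ from $0$ to $(b-1)b^2$ therefore adds $\kappa b^{l-4j-4}$ to $\Delta_l$, where
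\[
\kappa=\Delta_2(b-1;1,1)-\Delta_2(0;1,1).
\]
This equals $b^2-1$ for $b\ge3$ and $6$ for $b=2$. So if there are $n$ free blocks, the $2^n$ possible choices on them give distinct values of $\Delta_l$. The probability in question is thus at most $\E\,2^{-n}=(1-b^{-12})^{l/8}$.
\end{proof}

\subsection{Regular fractions}
From here to the end of Section \ref{sec:I}, we fix $\delta>0$, we take $\rho>0$ sufficiently small in terms of $b$ and $\delta$, and we assume that $D\ge x^{2\rho}$.

\begin{definition}
A fraction $\alpha\in\A_D$ is \emph{regular} if $U_{i,l}(\alpha b^j)\le x^{\rho^2}A_i^l$ for $i=1,2,3$, all $0\le j\le\lambda$ and all $l\le\rho\lambda$ (with $8\mid l$ if $i=3$). The set of regular fractions is denoted by $\A_D^*$.
\end{definition}

\begin{lemma}\label{lem:regular}
We have $|\A_D\setminus\A_D^*|\ll\lambda^2D^2x^{-\rho^2}$. If $\alpha\in\A_D^*$ and $j,k\ge0$ satisfy $j+k\le\lambda$, then
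\begin{equation}\label{eq:regular}
\sup_\vartheta|\F_k(\alpha b^j,\vartheta)|\ll x^\rho(3/4)^{k/4},\qquad U_{2,k}(\alpha b^j)\ll x^{2\rho}A_2^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be a majorant from Lemma \ref{lem:means}, with $l\le\rho\lambda$. If $d\sim D$ is coprime to $b$, then $d$ exceeds the degree of $P$, so $\sum_{h\bmod d}P(hb^j/d)=d\int_0^1P$. Markov's inequality gives the first assertion.

Lemma \ref{lem:gallagher} with a single point gives $|\F_l(\beta,\vartheta)|^4\ll U_{1,l}(\beta)$. Together with \eqref{eq:Fsplit}, the same lemma gives
\begin{align*}
U_{2,k+l}(\beta)&=b^l\int_0^1|\F_l(\beta,\vartheta)|\sum_{0\le h<b^k}\Bigl|\F_k\Bigl(\beta b^l,\frac{\vartheta+h}{b^k}\Bigr)\Bigr|\,d\vartheta\\
&\ll U_{2,l}(\beta)\,U_{2,k}(\beta b^l).
\end{align*}
Both bounds in \eqref{eq:regular} follow on cutting the $k$ digits into at most $2/\rho$ blocks of length at most $\rho\lambda$.
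\end{proof}

\subsection{A positive definite majorant}\label{sec:posdef}
Let $b\ge3$. Take independent random integers $u_0,\dots,u_{\lambda-1}$ with the law $\nu$ of Lemma \ref{lem:majorant}, and put
\[
V=\sum_{j<\lambda}u_jb^j,\qquad V^*=\sum_{j<\lambda}u_jb^{\lambda-1-j}.
\]
Then $|V|,|V^*|<x$. Since $|u_j|\le b-2$, we have $|V|>b^{j-1}$ whenever $u_j\ne0$. In particular $V=0$ only if all the $u_j$ vanish, and the same holds for $V^*$. This event has probability at most $x^{\eta-1}$. Define
\[
\Psi(\alpha,\vartheta)=\prod_{j<\lambda}\psi(\alpha b^{\lambda-1-j}-\vartheta b^j)=\E\,\e(\alpha V^*-\vartheta V)\ge0.
\]
By \eqref{eq:product} we have $|\F_\lambda|\le|\F_\lambda|^{1/b}\Psi$. As $\rho$ is small, \eqref{eq:regular} gives
\begin{equation}\label{eq:FPsi}
|\F_\lambda(\alpha,\vartheta)|\ll x^{-c}\,\Psi(\alpha,\vartheta)\qquad(\alpha\in\A_D^*,\ \vartheta\in\R).
\end{equation}

\section{Type II sums}\label{sec:II}

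\begin{proposition}\label{prop:II}
Let $b\ge2$, $N\ge x^\delta$ and $D^4N^2\le x^{1-\delta}$. Then $S_{II}(\A_D^*,N)\ll Dx^{1-c}$.
\end{proposition}

In this section we put
\[
l=8\floor{\rho\lambda/8},\qquad L=b^{l/2},\qquad T=L^8=b^{4l},
\]
so that $T\le x^\delta\le N$. We consider pairs $n_1,n_2\sim N$ with $n_2\le n_1$, and write $\gamma=n_2/n_1\in(1/2,1]$. A pair is \emph{good} if $|\gamma-a/q|\le q^{-2}$ for some reduced fraction $a/q$ with $L^3\le q\le L^4$.

If the pair is not good, Dirichlet's theorem gives $|\gamma-a/q|\le1/(qL^4)$ for some $q<L^3$. For each $n_1$ this leaves $O(N/L+L^6)$ values of $n_2$. Hence all but $O(N^2/L)$ pairs are good.

\subsection{The middle digits}
Let
\begin{align*}
\mathcal S&=\{(y_1,y_2)\in\Z^2:\ 0\le y_1<n_1,\ y_2-\floor{\gamma y_1}\in\{0,1\}\},\\
\mathcal S'&=\{(y_1,y_2)\in\Z^2:\ 0\le y_1<n_1,\ |y_2-\gamma y_1|\le2\}.
\end{align*}
Both sets have $O(N)$ elements. For $\mathbf y\in\mathcal S$ and $0\le t<T$, put $y_i^{(t)}=\floor{(y_i+n_it)/T}$, so that $\mathbf y^{(t)}\in\mathcal S'$. Given $\beta_1,\beta_2\in\R$, let $g_i(y)=\e(\beta_iR_{4l}(y))$. For a function $v$ on $\mathcal S'$, define
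\[
\mathcal Tv(\mathbf y)=\frac1T\sum_{0\le t<T}g_1(y_1+n_1t)\,\overline{g_2(y_2+n_2t)}\,v(\mathbf y^{(t)}).
\]

\begin{lemma}\label{lem:contraction}
We have $\sum_{\mathcal S}|\mathcal Tv|^2\ll\mathcal K\sum_{\mathcal S'}|v|^2$ with $\mathcal K=1$. If the pair is good, then, uniformly in $\beta_2$, this also holds with
\[
\mathcal K=L^{-1/2}+\bigl(\gcd(n_1,b^l)\,U_{3,l}(\beta_1b^{3l})\bigr)^{1/4}.
\]
\end{lemma}

\begin{proof}
Fix $\iota\in\{0,1\}$ and consider the points $\mathbf y=(y,\floor{\gamma y}+\iota)$. For $0\le t,t'<T$ put
\begin{gather*}
G_1(y)=g_1(y+n_1t)\overline{g_1(y+n_1t')},\quad G_2(y)=g_2(y+\iota+n_2t)\overline{g_2(y+\iota+n_2t')},\\
a_y=G_1(y)\overline{G_2(\floor{\gamma y})},\qquad E(t,t')=\max_I\frac1T\Bigl|\sum_{y\in I}a_y\Bigr|,
\end{gather*}
where $I$ runs over the intervals of at most $T$ integers. Note that $E(t,t')=E(t',t)\le1$.

Cut $[0,n_1)$ at the multiples of $T$ into intervals $J$. For fixed $J$ and $t$, each coordinate of $\mathbf y^{(t)}$ jumps at most once as $y$ crosses $J$. Let $w(J,t)$ be the maximum of $|v(\mathbf y^{(t)})|$ for $y\in J$. Expanding the square and cutting $J$ at the jumps, we get
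\[
\sum_{y\in J}|\mathcal Tv(\mathbf y)|^2\ll\frac1T\sum_{t,t'}w(J,t)w(J,t')E(t,t')\le\sum_tw(J,t)^2\,\frac1T\sum_{t'}E(t,t').
\]
A given value of $y_1^{(t)}$ confines $y+n_1t$ to an interval of length $T\le n_1$, so it arises from at most four pairs $(J,t)$. Therefore $\sum_{J,t}w(J,t)^2\ll\sum_{\mathcal S'}|v|^2$. This proves the first assertion. For the second it remains to show that $T^{-1}\sum_{t'}E(t,t')\ll\mathcal K$ for every $t$.

Van der Corput's inequality gives
\begin{equation}\label{eq:vdc}
\Bigl|\frac1T\sum_{y\in I}a_y\Bigr|^2\ll\frac1L\sum_{0\le r<L}\Bigl|\frac1T\sum_{y\in I}a_{y+r}\overline{a_y}\Bigr|+\frac LT.
\end{equation}
Passing from $y$ to $y+r$ increases each of the four arguments of $g_1,g_2$ in $a_y$ by at most $r$. The map $y\mapsto\floor{\gamma y}$ takes each value at most twice. So, for all but $O(T/L)$ values of $y\in I$, none of these arguments changes its quotient by $b^l=L^2$. For such $y$, formula \eqref{eq:Rsplit} allows us to replace $g_i$ by $\e(\beta_ib^{3l}R_l(\cdot))$ in $a_{y+r}\overline{a_y}$. Let $\widetilde G_i$ be the function that then replaces $G_i$; it has period $L^2$. We obtain
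\[
\sum_{y\in I}a_{y+r}\overline{a_y}=\sum_{y\in I}\widetilde G_1(y+r)\overline{\widetilde G_1(y)}\,\phi(\gamma y/L^2)+O(T/L),
\]
where $\phi(s)=\overline{\widetilde G_2(\floor{L^2s+\gamma r})}\,\widetilde G_2(\floor{L^2s})$ is $1$-periodic and has total variation $O(L^2)$.

When $y$ runs over a class modulo $L^2$, the argument of $\phi$ moves in steps of $\gamma$. By Lemma \ref{lem:koksma}, the sum of $\phi(\gamma y/L^2)$ over the $y\in I$ in this class is $|I|L^{-2}\int_0^1\phi+O(T/q+q)$. The main term does not depend on the class. The errors add up to $O(T/L)$, because $L^3\le q\le L^4$. Bounding $|\int_0^1\phi|$ by $1$ in \eqref{eq:vdc}, we find
\[
E(t,t')^2\ll\frac1L+\frac1L\sum_{0\le r<L}\Bigl|b^{-l}\sum_{y\bmod b^l}\e\bigl(\beta_1b^{3l}\Delta_l(y;r,n_1(t-t'))\bigr)\Bigr|.
\]
As $t'$ varies, $n_1(t-t')$ takes each value modulo $b^l$ at most $\gcd(n_1,b^l)Tb^{-l}$ times. H\"older's inequality completes the proof.
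\end{proof}

\subsection{Proof of Proposition \ref{prop:II}}
Replace the absolute values in $S_{II}$ by coefficients of modulus $1$, and apply the Cauchy--Schwarz inequality in $m$. By symmetry,
\begin{equation}\label{eq:CS}
S_{II}(\A_D^*,N)^2\ll\frac xN\sum_{\substack{n_1,n_2\sim N\\ n_2\le n_1}}\ \sum_{\alpha_1,\alpha_2\in\A_D^*}|\Gamma|,
\end{equation}
where
\[
\Gamma=\sum_{0\le m<x/n_1}\e(\alpha_1R_\lambda(mn_1)-\alpha_2R_\lambda(mn_2)).
\]
Write $\lambda=k+4l+k'$ with $|k-k'|\le1$. Put $Z=b^k$, $H=b^{k'}$ and $Y=(x/T)^{1/2}/N$. Then $Z\asymp H\asymp NY$, and $Y\ge D^2$ by hypothesis.

Write $m=z+Zt+ZTw$ with $0\le z<Z$, $0\le t<T$ and $w\ge0$. The carries $y_i=\floor{zn_i/Z}$ satisfy $|y_2-\gamma y_1|<1$, so $\mathbf y\in\mathcal S$. By \eqref{eq:Rsplit},
\[
R_\lambda(mn_i)=TH\,R_k(zn_i)+H\,R_{4l}(y_i+n_it)+R_{k'}(y_i^{(t)}+n_iw),
\]
and $mn_1<x$ if and only if $y_1^{(t)}+n_1w<H$. With $\beta_i=\alpha_iH$ we thus have the exact formula
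\[
\Gamma=T\sum_{\mathbf y\in\mathcal S}u(\mathbf y)\,\mathcal Tv(\mathbf y),
\]
where
\begin{align*}
u(\mathbf y)&=\sum_{\substack{0\le z<Z\\ \floor{zn_i/Z}=y_i\ (i=1,2)}}\e\bigl(\alpha_1THR_k(zn_1)-\alpha_2THR_k(zn_2)\bigr),\\
v(\mathbf y)&=\sum_{\substack{w\ge0\\ y_1+n_1w<H}}\e\bigl(\alpha_1R_{k'}(y_1+n_1w)-\alpha_2R_{k'}(y_2+n_2w)\bigr).
\end{align*}
Each of these sums has $O(Y)$ terms. For each $i$, the integers $zn_i$ in the first sum are distinct modulo $Z$, since they have the same quotient by $Z$. The integers $y_i+n_iw$ in the second are distinct modulo $H$, since $0\le n_iw<H$. Lemma \ref{lem:divisor}(ii) therefore gives, for every $\mathbf y$,
\[
\sum_{\alpha_1,\alpha_2\in\A_D}|u(\mathbf y)|^2\ll x^\varepsilon D^2Y^2,\qquad\sum_{\alpha_1,\alpha_2\in\A_D}|v(\mathbf y)|^2\ll x^\varepsilon D^2Y^2.
\]
Since $\alpha_1$ is regular and $\rho$ is small, $U_{3,l}(\beta_1b^{3l})\le x^{\rho^2}A_3^l\ll x^{-c}$. So Lemma \ref{lem:contraction} holds with $\mathcal K=\gcd(n_1,b^l)x^{-c}$ for good pairs, and with $\mathcal K=1$ for the others. By the Cauchy--Schwarz inequality,
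\[
\sum_{\alpha_1,\alpha_2\in\A_D^*}|\Gamma|\ll x^\varepsilon\mathcal K^{1/2}D^2TNY^2=x^\varepsilon\mathcal K^{1/2}D^2\,\frac xN.
\]
We have $\sum_{n_1\sim N}\gcd(n_1,b^l)\ll Nx^\varepsilon$, and only $O(N^2/L)$ pairs are not good. Hence the sum of $\mathcal K^{1/2}$ over all pairs is $O(N^2x^{-c})$. Inserting this in \eqref{eq:CS} proves the proposition.\qed

\section{Type II sums in large bases}\label{sec:IIlarge}

\begin{proposition}\label{prop:IIlarge}
Let $\eta\le1/12$, $N\ge x^{2\eta}$ and $D^2N\le x^{1-2\eta}$. Then $S_{II}(\A_D^*,N)\ll Dx^{1-c}$.
\end{proposition}

We use the notation of Section \ref{sec:posdef} and put $M=x/N$. The following lemma says that $V$ does not concentrate on the multiples of a sparse set of integers.

\begin{lemma}\label{lem:pi}
Let $\eta\le1/12$ and $x^{2\eta}\le N\le x$, and put $\pi_m=\sum_{n\sim N}\Prob(V=mn)$. Then $\sum_{m\ne0}\pi_m^2\ll x^\varepsilon/M$.
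\end{lemma}

\begin{proof}
We have $\pi_{-m}=\pi_m$, and $\pi_m=0$ for $m\ge M$. So it suffices to treat a range $m\sim M'$ with $1\le M'\le M$. Let $k$ be the smaller of $\lambda$ and the least integer with $b^{k-1}\ge4M'N$. Then $b^k\asymp M'N$, and $V=mn$ forces $u_j=0$ for all $j\ge k$. Put $\Psi_k(\vartheta)=\prod_{j<k}\psi(\vartheta b^j)$. Detecting the condition $m\mid\sum_{j<k}u_jb^j$ by additive characters, we get
\begin{equation}\label{eq:pi}
\pi_m\ll\Bigl(\frac{M'}M\Bigr)^{1-\eta}\frac1m\sum_{q\mid m}s(q),\qquad s(q)=\sideset{}{^*}\sum_{a\bmod q}\Psi_k(a/q).
\end{equation}
For $i\le k$ we have $0\le\Psi_k\le\Psi_i$. The polynomial $\Psi_i$ has degree less than $b^i$ and mean $\nu(0)^i\le b^{(\eta-1)i}$. Apply Lemma \ref{lem:gallagher} with the largest $i\le k$ such that $b^i\le\Delta^{-1}$. It shows that the sum of $\Psi_k$ over a $\Delta$-spaced set is $O(\Delta^{-\eta}+\Delta^{-1}b^{(\eta-1)k})$. For $q,Q<2M'$ this yields
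\[
s(q)\ll q^\eta,\qquad\sum_{q\sim Q}s(q)\ll Q^{2\eta}+Q^2(M'N)^{\eta-1}.
\]
Consequently
\[
\sum_{q\sim Q}\frac{s(q)^2}q\ll Q^{3\eta-1}+M^{2\eta}N^{\eta-1}\ll1+x^{2\eta}N^{-1-\eta}\ll1.
\]
The Cauchy--Schwarz inequality and the divisor bound now give
\[
\sum_{m\sim M'}\Bigl(\sum_{q\mid m}s(q)\Bigr)^2\ll x^\varepsilon M'.
\]
By \eqref{eq:pi}, $\sum_{m\sim M'}\pi_m^2\ll x^\varepsilon(M'/M)^{2-2\eta}/M'\le x^\varepsilon/M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:IIlarge}]
Let $A(\vartheta)=\sum_{0\le m<M}a_m\e(m\vartheta)$, and let $(a_m^*)_{m\in\Z}$ be the Fourier coefficients of the function $|A|$. By Parseval's identity, $\sum_m|a_m^*|^2\ll M$. Orthogonality gives
\[
\sum_{0\le m<x/n}a_m\e(\alpha R_\lambda(mn))=x\int_0^1\F_\lambda(\alpha,\vartheta)A(n\vartheta)\,d\vartheta.
\]
By \eqref{eq:FPsi}, the sum defining $S_{II}(\A_D^*,N)$ is $\ll x^{1-c}\sum_{\alpha\in\A_D}P(\alpha)$, where
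\[
P(\alpha)=\sum_{n\sim N}\int_0^1\Psi(\alpha,\vartheta)|A(n\vartheta)|\,d\vartheta=\E\Bigl(\e(\alpha V^*)\sum_{n\sim N,\ n\mid V}a^*_{V/n}\Bigr).
\]
This is a nonnegative trigonometric polynomial. Since $V^*=0$ if and only if $V=0$, Lemma \ref{lem:divisor}(i) gives
\[
\frac1D\sum_{\alpha\in\A_D}P(\alpha)\ll Dx^{\eta-1}N|a_0^*|+x^\varepsilon\sum_{m\ne0}|a_m^*|\,\pi_m.
\]
The first term is $\ll DN^{1/2}x^{\eta-1/2}\le1$. The second is $O(x^{2\varepsilon})$, by the Cauchy--Schwarz inequality and Lemma \ref{lem:pi}.
\end{proof}

\section{Type I sums}\label{sec:I}

\begin{proposition}\label{prop:I}
We have $S_I(\A_D^*,N)\ll Dx^{1-c}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $b\ge2$, $D\le x^{1/12-\delta}$ and $N\le x^{(1+\delta)/2}$;
\item[(b)] $b\ge3$ and $DN\le x^{1-\eta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Detect $n\mid k$ by additive characters. We must show that, uniformly in $\beta$,
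\begin{equation}\label{eq:I}
\frac1D\sum_{\alpha\in\A_D^*}\sum_{n\le N}\frac1n\sum_{a\bmod n}|\F_\lambda(\alpha,\beta+a/n)|\ll x^{-c}.
\end{equation}
In case (b) we use \eqref{eq:FPsi}, and we apply Lemma \ref{lem:divisor}(i) to
\[
\sum_{n\le N}\frac1n\sum_{a\bmod n}\Psi(\alpha,\beta+a/n)=\E\Bigl(\e(\alpha V^*-\beta V)\sum_{n\le N,\ n\mid V}1\Bigr).
\]
The left side of \eqref{eq:I} is then $\ll x^{-c}(DNx^{\eta-1}+x^\varepsilon)$, as required.

In case (a) we reduce the fractions $a/n$ and split their denominators dyadically, at the cost of a factor $O(\lambda^2)$. For $1\le Q\le N$ it remains to bound
\[
\Sigma=\frac1{DQ}\sum_{\alpha\in\A_D^*}\sum_{\vartheta}|\F_\lambda(\alpha,\vartheta)|,
\]
where $\vartheta$ runs over a set that is $(2Q)^{-2}$-spaced modulo $1$.

Suppose that $Q\le x^{5/12}$. As in \cite{DMRSS}, we use the large sieve in each variable on a separate block of digits. Let $k_1,k_3$ be maximal with $b^{k_1}\le Q^2$ and $b^{k_3}\le D^2$. Then $k_2=\lambda-k_1-k_3\ge2\delta\lambda$. Split $\F_\lambda$ into three factors by \eqref{eq:Fsplit}, and bound the middle one by \eqref{eq:regular}:
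\[
|\F_\lambda(\alpha,\vartheta)|\ll x^\rho(3/4)^{\delta\lambda/2}\,|\F_{k_1}(\alpha b^{\lambda-k_1},\vartheta)|\,|\F_{k_3}(\alpha,\vartheta b^{\lambda-k_3})|.
\]
By the large sieve, $\sum_\vartheta|\F_{k_1}|^2\ll1$ for each $\alpha$, and $\sum_\alpha|\F_{k_3}|^2\ll1$ for each $\vartheta$. The Cauchy--Schwarz inequality gives $\Sigma\ll x^\rho(3/4)^{\delta\lambda/2}\ll x^{-c}$.

Suppose now that $Q>x^{5/12}$. Let $k=\min(\lambda,\lceil2\log Q/\log b\rceil)$. Then $5\lambda/6\le k\le\lambda$ and $b^{k/2}\ll Q\le x^{\delta/2}b^{k/2}$. Write $|\F_\lambda|=|\F_k||\F_{\lambda-k}|$ as in \eqref{eq:Fsplit}, and apply Lemma \ref{lem:gallagher} to the first factor. By \eqref{eq:regular},
\begin{align*}
\frac1Q\sum_\vartheta|\F_\lambda(\alpha,\vartheta)|&\ll x^{3\rho}\,Qb^{-k}A_2^k\,(3/4)^{(\lambda-k)/4}\\
&\le x^{3\rho+\delta/2}\,(1.011\,b^{-1/10})^k(3/4)^{(\lambda-k)/4}.
\end{align*}
The product of the last two factors is monotonic in $k$. It is at most $x^{-1/12}$ at $k=\lambda$ because $1.011^{60}<2$, and at $k=5\lambda/6$ because $1.011^{20}<4/3$. Hence $\Sigma\ll Dx^{3\rho+\delta/2-1/12}\le x^{3\rho-\delta/2}$.
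\end{proof}

\section{Conclusion on exponential sums}

Put
\[
\mathcal E(g,D_0)=\sum_{\substack{1<d\le D_0\\ \gcd(d,B)=1}}\frac1d\ \sideset{}{^*}\sum_{h\bmod d}\M(g,h/d).
\]
We take the small denominators from the work of Dartyge, Rivat and Swaenepoel.

\begin{lemma}\label{lem:small}
For $b\ge2$ and $\delta>0$ there is $\xi_2>0$ such that $\mathcal E(g,x^{\xi_2})\ll b^{\lambda-c\sqrt\lambda}$. This holds for $g=\Lambda$, and uniformly for $g$ as in Lemma \ref{lem:HB}(i) with $x^\delta\le N\le x^{2/5}$.
\end{lemma}

\begin{proof}
The first case is \cite[Theorem 1.6]{DRS}. The second is \cite[Lemma 11.1]{DRS} with $\beta_1=\delta$ and $\beta_2=1/2$, since $[N,2N)$ meets at most two intervals $[b^{j-1},b^j)$.
\end{proof}

\begin{proposition}\label{prop:expo}
We have $\mathcal E(g,D_0)\ll b^{\lambda-c\sqrt\lambda}$ if $g=\Lambda$ and $D_0=x^\xi$ with $\xi<\xi_0(b)$. The same holds if $g$ is as in Lemma \ref{lem:HB}(i) and $N,D_0$ satisfy the hypotheses of Theorem \ref{thm:bil}.
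\end{proposition}

\begin{proof}
Take $\rho\le\xi_2/2$, small enough for the propositions used below. By Lemma \ref{lem:small} it suffices to prove that
\[
\sum_{\alpha\in\A_D}\M(g,\alpha)\ll Dx^{1-c}\qquad(x^{2\rho}\le D\le D_0).
\]
We have $D\le x^{1/2}$ and $g(k)\ll x^\varepsilon$, and $R_\lambda$ permutes $[0,x)\cap\Z$. So the large sieve gives, for every $\beta$,
\[
\sum_{\alpha\in\A_D}\Bigl|\sum_{1\le k<x}g(k)\e(\alpha R_\lambda(k)-\beta k)\Bigr|^2\ll x^{2+\varepsilon}.
\]
By \eqref{eq:complete}, Lemma \ref{lem:regular} and the Cauchy--Schwarz inequality, the fractions that are not regular contribute $O(Dx^{1-\rho^2/2+\varepsilon})$.

To the regular fractions we apply Lemma \ref{lem:HB}. For bilinear $g$, Proposition \ref{prop:II} or \ref{prop:IIlarge} concludes the proof. For $g=\Lambda$ there are two cases.

If $\eta>1/12$, write $\xi=1/12-\delta$ and take $\sigma=\delta/2$. The Type II sums have $N\ge x^{\delta/2}$ and $D^4N^2\ll x^{1-4\delta}$, so Proposition \ref{prop:II} applies with $\delta/2$ in place of $\delta$. The Type I sum has $N\ll x^{1/2+\delta/4}$, so Proposition \ref{prop:I}(a) applies.

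If $\eta\le1/12$, take $\sigma=1/6\ge2\eta$. The Type II sums have $D^2N\ll x^{2\xi+1/3}$, and $2\xi+1/3<1-2\eta$. The Type I sum has $DN\ll x^{\xi+7/12}$, and $\xi+7/12<1-\eta$. So Propositions \ref{prop:IIlarge} and \ref{prop:I}(b) apply.
\end{proof}

\section{Study of $C_4$ and $C_5$}

\begin{lemma}\label{lem:C}
We have $C_4(6)\le0.088$ and $C_4(9)\le0.534$. For $5\le u\le20$ we have $C_5(u)\le(u-5)^2/150$.
\end{lemma}

\begin{proof}
On $[2,3]$ the function $\omega(t)=(1+\log(t-1))/t$ has maximum $0.56714\ldots$. Its differential equation then gives $\omega(t)\le0.5672$ for all $t\ge2$. By \eqref{eq:Cr}, $C_3(t)=t\omega(t)-1-\log(t-1)$ for $t\ge3$. Thus, for $u\ge4$,
\begin{align*}
C_4(u)\le\overline C(u)&:=\int_3^{u-1}\Bigl(0.5672-\frac{1+\log(t-1)}t\Bigr)dt\\
&=\Bigl[0.5672\,t-\log t-\tfrac12(\log t)^2-\sum_{n\ge1}n^{-2}t^{-n}\Bigr]_3^{u-1}.
\end{align*}
The integrand is increasing, so $\overline C$ is convex. The closed form gives
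\[
\begin{array}{c|cccccc}
u&6&9&12&15&18&21\\\hline
\overline C(u)\le&0.088&0.534&1.241&2.114&3.103&4.178\\
u(u-4)/75&0.16&0.6&1.28&2.2&3.36&4.76
\end{array}
\]
At each node the two rows differ by more than $0.03$. Between consecutive nodes $\overline C$ lies below its chord, while the parabola lies at most $(3/2)^2/75=0.03$ below its own chord. On $[4,6]$, convexity gives $\overline C(u)\le0.044(u-4)$. Hence $C_4(u)\le u(u-4)/75$ on $[4,21]$, and \eqref{eq:Cr} gives the bound for $C_5$.
\end{proof}

\section{Completion of the proofs of the main results}

\subsection{Proof of Theorems \ref{thm:BV} and \ref{thm:bil}}
Detect the congruence by additive characters and reduce the fractions $h/d$. This gives
\[
\sum_{\substack{d\le D_0\\ \gcd(d,B)=1}}\max_{J,a}\Bigl|\sum_{k\in J}g(k)\Bigl(\mathbf 1_{R_\lambda(k)\equiv a\bmod d}-\frac1d\Bigr)\Bigr|\ll\lambda\,\mathcal E(g,D_0).
\]
Theorem \ref{thm:bil} now follows from Proposition \ref{prop:expo}. If $g$ is the indicator function of the primes, partial summation gives $\M(g,\alpha)\ll\M(\Lambda,\alpha)+x^{1/2}$. Hence $\mathcal E(g,x^\xi)\ll\mathcal E(\Lambda,x^\xi)+x^{1/2+\xi}$, and Theorem \ref{thm:BV} follows as well.\qed

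\subsection{Proof of Theorem \ref{thm:main} in every base}
Apply Proposition \ref{prop:sieve} with
\[
r=5,\qquad\xi=1/12,\qquad u=20,\qquad v=60,\qquad\xi_1(\sigma)=(1-2\sigma)/4.
\]
With $w=60\sigma$, the bounds \eqref{eq:Phi} give
\begin{align*}
W&\ge24\log4-60\int_1^3\frac{dw}{w(5-w)}-15\int_1^2\frac{(2-w)^2}{w(5-w)}\,dw\\
&=24\log4-12\log6-\bigl(12\log2+27\log\tfrac43-15\bigr)>10.68.
\end{align*}
By Lemma \ref{lem:C},
\[
I_1\le\frac4{75}\int_5^{19}\frac{(t-5)^2(t+1)}{t(t-1)}\,dt=\frac4{75}\Bigl(56-25\log\frac{19}5+32\log\frac92\Bigr)<3.78.
\]
For $0\le\sigma\le1/20$ we have $(1-4\sigma/3)^2\le1.02\,(1-\sigma)(1-2\sigma)$, so
\[
I_2\le6\int_{1/60}^{1/20}\frac{(1-4\sigma/3)^2}{(1-\sigma)(1-2\sigma)}\,\frac{d\sigma}\sigma\le6.12\log3<6.73.
\]
Thus $W-I_1-I_2>0.17$, which proves \eqref{eq:main} with $\Omega_b=5$.

\subsection{Proof of Theorem \ref{thm:main} in large bases}
For $b=10^{44}$ we have $1+\log_2(b+1)<148<b^{1/20}$, and the ratio $(1+\log_2(b+1))/b^{1/20}$ decreases from there on. So $\eta\le1/20$ and $\xi_0(b)\ge17/60$ for all $b\ge10^{44}$. Apply Proposition \ref{prop:sieve} with
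\[
r=3,\qquad\xi=17/60,\qquad u=v=9,\qquad\xi_1(\sigma)=9/20-\sigma/2.
\]
Then $I_2=0$ and $W\ge\frac{120}{17}\log1.55>3.09$. The factor $2/\xi_1(1/(t+1))$ is at most $6.16$ for $t\ge3$, and at most $5.46$ for $t\ge5$. By \eqref{eq:Cr} and Lemma \ref{lem:C},
\[
I_1\le5.46\,C_4(9)+0.7\,C_4(6)<2.98.
\]
Thus $W-I_1-I_2>0.11$, which proves \eqref{eq:main} with $\Omega_b=3$.\qed

\end{document}
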